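\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Global stability in mean-field networks of Integrate-and-Fire neurons with strong excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the McKean--Vlasov limit of a network of stochastic Integrate-and-Fire neurons with drift $b$, spiking rate $f$ and interaction strength $J$. Cormier proved that an invariant measure is locally stable, for smooth coefficients and under a spectral hypothesis. We prove global exponential convergence in total variation, with no spectral hypothesis and no regularity of $f$, in two regimes. The first is that of large $J$, for any non-decreasing rate with $f+b'\ge0$ outside a compact set, and so for any unbounded one. There, every solution converges unless its activity stays $O(1/J)$ forever. The second is that of arbitrary $J$, when $f+b'\ge0$ on the support of the invariant measure and the rate is non-degenerate. We also obtain the local theorem under weaker assumptions and with an explicit range of rates.
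\end{abstract}

\section{Introduction}

Take $N$ neurons, each described by its membrane potential. A potential at level $x\ge0$ moves with velocity $b(x)$ and triggers a spike at rate $f(x)$. The spike sends this potential back to $0$ and raises all the others by $J/N$. As $N\to\infty$, a typical neuron is described by the McKean--Vlasov equation \cite{DGLP,FL}
\begin{equation}\label{eq:MV}
X_t=X_0+\int_0^t\big[b(X_s)+J\,\E f(X_s)\big]\dd s-\int_0^t\!\!\int_{\R_+}X_{s-}\mathbf 1_{\{z\le f(X_{s-})\}}\,\mathbf N(\mathrm ds,\mathrm dz),
\end{equation}
where $\mathbf N$ is a standard Poisson measure on $\R_+^2$, independent of $X_0$.

For small $J$, Cormier, Tanr\'e and Veltz \cite{CTV} proved that there is a globally attractive invariant measure. For larger $J$ there may be several invariant measures, or periodic solutions \cite{CTV2}. The main theorem of Cormier \cite{C} applies to any $J$. It states that an invariant measure attracts a small neighbourhood exponentially fast, provided that the coefficients are $C^2$, that $f$ is bounded, and that an explicit holomorphic function has all its zeros in a left half-plane. The same paper verifies this spectral hypothesis when $f+b'\ge0$. The local criterion has since been extended to synaptic depression \cite{CLS}.

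Beyond small $J$, the global results that we know of concern particular coefficients. Fournier and L\"ocherbach \cite{FL} treat $b\equiv0$, for which Drogoul and Veltz \cite{DV} obtain a local exponential rate. L\"ocherbach and Monmarch\'e \cite{LM} treat a linear leak with a piecewise linear, saturating rate and strong interactions. Relaxation under strong connectivity is also known for the time-elapsed model \cite{PPS,MQW}. There too the rate saturates, so that the non-linearity becomes weak.

In this work we replace the local and conditional statement of \cite{C} by a global and unconditional one for all large $J$. Our main result, Theorem~\ref{th:strong}, covers every drift with bounded derivative and every unbounded non-decreasing rate, however fast or irregular its growth. It also covers bounded rates with $f+b'\ge0$ near infinity, a condition which cannot be dropped. Theorem~\ref{th:explicit} gives a threshold that involves only a universal constant. Theorem~\ref{th:struct} shows that the condition $f+b'\ge0$ of \cite{C} gives global stability for every $J$. For intermediate $J$ and general coefficients, global stability is false by \cite{CTV2}. In that range we only sharpen the local theorem (Theorem~\ref{th:local}).

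All the proofs start from one identity. The difference between a solution and the invariant measure solves, exactly, a linear equation. It is transported, killed at rate $f$, and re-injected according to a fixed signed measure $\pi$ of total mass one. If $f+b'\ge0$, then $\pi\ge0$ and the total variation cannot increase. This extends the $L^1$ computation made in \cite{FL} for $b\equiv0$. We then conclude by a Doeblin argument, as is done for other neuron models in \cite{CY,DG}. For large $J$ the negative part of $\pi$ is small. This is not enough, because for steep rates the number of re-injections per interspike interval can be arbitrarily large. The main step is to show that the positive and negative parts of the difference cancel at a speed proportional to the same number.

\medskip\noindent\textbf{Main notations.} For a signed measure $\mu$, we write $\ip g\mu=\int g\dd\mu$, and $\norm\mu=|\mu|(\R)$ for its total variation norm. We set $\norm g_L=\max(\norm g_\infty,\Lip g)$. The bounded Lipschitz norm is $\norm\mu_0=\sup\{\ip g\mu:\norm g_L\le1\}\le\norm\mu$. A density and the associated measure are denoted by the same letter, and a hat denotes the Laplace transform.

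\section{Main results}

The following assumption is in force throughout.

\begin{assumption}
We have $J>0$ and $b\in C^1(\R_+)$, with $b(0)\ge0$ and $B:=\norm{b'}_\infty<\infty$. The rate $f:\R_+\to\R_+$ is Borel and locally bounded.
\end{assumption}

A \emph{solution} is a non-negative process satisfying \eqref{eq:MV} for which $r_t:=\E f(X_t)$ is locally integrable. We write $\nu_t$ for the law of $X_t$, and
\[ R(s,t):=\int_s^t r_u\dd u \]
for the mean number of spikes in $(s,t]$. Our statements hold for every solution, so uniqueness is never needed. See Remark~\ref{rk:exist} for existence.

For $\alpha\ge0$, let $\varphi^\alpha_t$ be the flow of $\dot x=b(x)+\alpha$, and set
\[ H^x_\alpha(t)=\exp\Big(-\int_0^tf(\varphi^\alpha_s(x))\dd s\Big),\qquad H_\alpha=H_\alpha^0,\qquad \gamma(\alpha)=\Big(\int_0^\infty H_\alpha(t)\dd t\Big)^{-1}. \]
Thus $\gamma(\alpha)$ is the firing rate of a single neuron under the constant current $\alpha$. For $\alpha>0$, let $\sigma_\alpha=\inf\{x\ge0:b(x)+\alpha=0\}\in(0,\infty]$ and
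\[ p_\alpha(x)=\frac{\alpha}{b(x)+\alpha}\exp\Big(-\int_0^x\frac{f(y)}{b(y)+\alpha}\dd y\Big)\mathbf 1_{[0,\sigma_\alpha)}(x). \]
The change of variable $x=\varphi_t^\alpha(0)$ gives $\int p_\alpha=\alpha/\gamma(\alpha)$. If $\alpha=J\gamma(\alpha)$, then $\int fp_\alpha=\alpha$, and $\nu^\alpha_\infty:=p_\alpha/J$ is an invariant probability measure of \eqref{eq:MV}. It is the stationary law of a neuron under the current $\alpha$; see \cite{CTV}.

Our main result is the following. Its hypothesis on $f+b'$ is automatic when $f$ is unbounded.

\begin{theorem}\label{th:strong}
Assume that $f$ is non-decreasing, that $f\not\equiv0$, and that $f+b'\ge0$ outside a compact set. There are $J_0,A>0$, depending only on $b$ and $f$, such that for each $J\ge J_0$ there are an invariant probability measure $\nu_\infty$ and constants $C,\lambda>0$ with the following properties.
\begin{enumerate}
\item Every solution such that $R(t_0,t_0+1)\ge A/J$ for some $t_0\ge0$ satisfies
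\[ \forall t\ge t_0,\qquad\norm{\nu_t-\nu_\infty}\le Ce^{-\lambda(t-t_0)}. \]
\item If $\gamma(0)>0$, that is, if an isolated neuron spikes, then every solution satisfies $\norm{\nu_t-\nu_\infty}\le Ce^{-\lambda t}$ for all $t\ge0$. In particular, $\nu_\infty$ is the only invariant probability measure.
\end{enumerate}
\end{theorem}

For unbounded rates this follows from a quantitative statement, which uses $f$ only through its monotonicity and its value at one point.

\begin{theorem}\label{th:explicit}
There is a universal constant $\eps>0$ with the following property. Let $f$ be non-decreasing, and let $x_0>0$ and $\kappa:=f(x_0)>0$ satisfy
\begin{equation}\label{eq:small}
x_0\le\eps J\qquad\text{and}\qquad B+b(0)/J\le\eps\kappa .
\end{equation}
Then $\alpha=J\gamma(\alpha)$ has exactly one root $\alpha\ge\kappa J/2$. Every solution such that $R(t_0,t_0+1/\kappa)\ge2x_0/J$ satisfies
\[ \norm{\nu_t-\nu^\alpha_\infty}\le4\exp\Big(-\frac{\eps\kappa^2}{\gamma(\alpha)}(t-s)\Big)\norm{\nu_s-\nu_\infty^\alpha},\qquad t\ge s\ge t_0+2/\kappa . \]
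\end{theorem}

We have not tried to optimize $\eps$. The next result needs neither large $J$ nor a monotone rate.

\begin{theorem}\label{th:struct}
Let $\alpha=J\gamma(\alpha)>0$ and assume that $f+b'\ge0$ on $[0,\sigma_\alpha)$. Then $t\mapsto\norm{\nu_t-\nu_\infty^\alpha}$ is non-increasing for every solution. Moreover:
\begin{enumerate}
\item If $b>0$ on $[0,y]$ and $\inf_{[y,\infty)}f>0$ for some $y>0$, there are $C,\lambda>0$ such that every solution satisfies $\norm{\nu_t-\nu^\alpha_\infty}\le Ce^{-\lambda t}\norm{\nu_0-\nu^\alpha_\infty}$.
\item If $\inf_{[y,\infty)}f>0$ for all $y>0$, there is $\lambda>0$ such that every solution other than $\nu_t\equiv\delta_0$ satisfies $\norm{\nu_t-\nu^\alpha_\infty}=O(e^{-\lambda t})$.
\end{enumerate}
\end{theorem}

We finally return to the general local problem. As in \cite{C}, let $\Psi_\alpha(t)=-\int\partial_xH^x_\alpha(t)\,p_\alpha(x)\dd x$.

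\begin{theorem}\label{th:local}
Let $f$ be bounded and Lipschitz, let $b'$ be uniformly continuous, and let $\alpha=J\gamma(\alpha)>0$. Assume that
\begin{equation}\label{eq:flow}
\ul:=\liminf_{t\to\infty}\inf_{x\ge0}\frac1t\int_0^tf(\varphi^\alpha_s(x))\dd s>0\qquad\text{and}\qquad\sup_{t,x\ge0}\partial_x\varphi^\alpha_t(x)<\infty .
\end{equation}
Let $\lambda\in(0,\ul)$ be such that $\widehat H_\alpha-\widehat\Psi_\alpha$ has no zero in $\{\Re z\ge-\lambda\}$. Then there are $C,\delta>0$ such that $\norm{\nu_0-\nu^\alpha_\infty}_0<\delta$ implies $\norm{\nu_t-\nu^\alpha_\infty}_0\le Ce^{-\lambda t}\norm{\nu_0-\nu^\alpha_\infty}_0$ for all $t\ge0$.
\end{theorem}

This contains the main theorem of \cite{C}. That theorem assumes \eqref{eq:flow} as well, together with bounded second derivatives and an extra integral bound, and it gives an unspecified rate.

\section{Proofs}

\subsection{Notations}

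Fix a solution and let $a_t=Jr_t$. Extend $b$ to a $C^1$ function on $\R$ with $|b'|\le B$, and extend $f$ by $0$. Let $\varphi_{t,s}$ be the flow of $\dot x=b(x)+a_t$ from time $s$ to time $t$. It is an increasing diffeomorphism of $\R$. For $x\ge0$ and $s\le t$,
\begin{equation}\label{eq:flowbound}
e^{-B(t-s)}\big(x+JR(s,t)\big)\le\varphi_{t,s}(x)\le e^{B(t-s)}\big(x+b(0)(t-s)+JR(s,t)\big).
\end{equation}
We define the survival probability and the killed evolution by
\[ H^x(t,s)=\exp\Big(-\int_s^tf(\varphi_{u,s}(x))\dd u\Big),\qquad Q_{t,s}g(x)=g(\varphi_{t,s}(x))H^x(t,s). \]
The measure $\mu Q_{t,s}$ is given by $\ip g{\mu Q_{t,s}}=\ip{Q_{t,s}g}\mu$. We have $(\mu Q_{u,s})Q_{t,u}=\mu Q_{t,s}$ and, for $\mu\ge0$,
\begin{equation}\label{eq:balance}
\norm{\mu Q_{t,s}}+\int_s^t\ip f{\mu Q_{u,s}}\dd u=\norm\mu .
\end{equation}
Splitting according to the last spike in $(s,t]$ gives the renewal formula
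\begin{equation}\label{eq:renewal}
\nu_t=\nu_sQ_{t,s}+\int_s^tr_u\,\delta_0Q_{t,u}\dd u .
\end{equation}

\begin{lemma}\label{lem:upper}
There is $\tau>0$, independent of the solution, such that $R(s,s+\tau)\le2$ for all $s\ge0$.
\end{lemma}
\begin{proof}
Suppose that $R(s,t)=2$ and $t-s\le1$. By \eqref{eq:flowbound}, a neuron reset during $[s,t]$ stays below $x_1=e^B(b(0)+2J)$ until time $t$. Taking masses in \eqref{eq:renewal} gives $1\ge2\exp(-(t-s)\sup_{[0,x_1]}f)$, which bounds $t-s$ from below.
\end{proof}

\begin{remark}\label{rk:exist}
By \cite{C}, \eqref{eq:MV} is well posed when $f\in C^1$ and $f,f'$ are bounded. If $\nu_0$ has compact support, Lemma~\ref{lem:upper} and \eqref{eq:flowbound} bound the support on finite time intervals, uniformly over truncations of $f$ at high levels. Hence a solution exists for such $\nu_0$ and any $f\in C^1$, whatever its growth.
\end{remark}

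\subsection{An exact linear equation}

Let $\alpha=J\gamma(\alpha)>0$. Write $p=p_\alpha$ and
\[ h_t=J(\nu_t-\nu^\alpha_\infty),\qquad k_t=a_t-\alpha=\ip f{h_t},\qquad K(s,t)=\int_s^t|k_u|\dd u . \]
The measure $h_t$ has total mass zero. On $[0,\sigma_\alpha)$ we have
\[ p'=-\psi p,\qquad\text{where}\qquad\psi:=\frac{f+b'}{b+\alpha}. \]
In this subsection we assume that $f+b'\ge0$ on $[x_*,\sigma_\alpha)$ for some $x_*<\sigma_\alpha$. Then $p$ has bounded variation on $\R$. Denoting its distributional derivative by $Dp$, we set
\begin{equation}\label{eq:pi}
\pi:=\delta_0-Dp=\frac{b(0)}{b(0)+\alpha}\,\delta_0+\psi p\dd x+p(\sigma_\alpha-)\,\delta_{\sigma_\alpha},
\end{equation}
where the last term is absent if $\sigma_\alpha=\infty$. Note that $\ip1\pi=1$.

\begin{lemma}\label{lem:linear}
For all $s\le t$,
\begin{equation}\label{eq:linear}
h_t=h_sQ_{t,s}+\int_s^tk_u\,\pi Q_{t,u}\dd u .
\end{equation}
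The function $t\mapsto\norm{h_t}$ is continuous, and
\begin{equation}\label{eq:mass}
\norm{h_t}\le\norm{h_sQ_{t,s}}+\int_s^t|k_u|\,\norm{\pi Q_{t,u}}\dd u\le\norm{h_s}+(\norm\pi-1)K(s,t).
\end{equation}
\end{lemma}
\begin{proof}
The flux $(b+\alpha)p$ equals $\alpha$ at $0$ and tends to $\alpha H_\alpha(\infty)=0$ at $\sigma_\alpha$. So, in the sense of distributions on $\R$,
\begin{equation}\label{eq:stat}
\big((b+\alpha)p\big)'+fp=\alpha\delta_0 .
\end{equation}
Fix $t$ and $g\in C^1_c(\R)$. The function $G_u=g\circ\varphi_{t,u}$ satisfies $\partial_uG_u+(b+a_u)G_u'=0$. Therefore
\[ \frac{\mathrm d}{\mathrm du}\ip{G_u}p=\ip{G_u}{\alpha\delta_0+k_uDp-fp}. \]
In other words, the image of $p$ under $\varphi_{t,u}$ is a primitive in $u$ of the image of the finite measure $\alpha\delta_0+k_uDp-fp$. We multiply it by the weight $y\mapsto\exp(-\int_u^tf(\varphi_{t,v}^{-1}(y))\dd v)$ and integrate by parts in $u$. Fubini's theorem justifies this on compact sets of $y$, where the weight is uniformly Lipschitz in $u$. The derivative of the weight cancels the term $fp$, and we obtain
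\[ p=pQ_{t,s}+\int_s^t(\alpha\delta_0+k_uDp)Q_{t,u}\dd u . \]
Subtracting this from $J$ times \eqref{eq:renewal} gives \eqref{eq:linear}. By dominated convergence, the pull-back of $h_t$ by $\varphi_{t,0}$ is continuous in total variation. Hence $\norm{h_t}$ is continuous.

Finally let $m_t=|h_s|Q_{t,s}+\int_s^t|k_u|\,|\pi|Q_{t,u}\dd u\ge|h_t|$. Its mass is the middle term of \eqref{eq:mass}. By \eqref{eq:balance},
\[ \norm{m_t}+\int_s^t\ip f{m_u}\dd u=\norm{h_s}+\norm\pi K(s,t). \]
Since $\ip f{m_u}\ge|k_u|$, \eqref{eq:mass} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:struct}}

Here $\pi$ is a probability measure, so $\norm{h_t}$ is non-increasing by \eqref{eq:mass}.

\begin{lemma}\label{lem:doeblin}
Let $\beta\in[0,\alpha]$ and $y>0$ be such that $b+\beta>0$ on $[0,y]$ and $\inf_{[y,\infty)}f>0$. There are $C,\lambda>0$ such that every solution with $a_t\ge\beta$ for all $t$ satisfies $\norm{h_t}\le Ce^{-\lambda t}\norm{h_0}$.
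\end{lemma}
\begin{proof}
No constant below depends on the solution. Every trajectory of the flow in $\R_+$ enters $[y,\infty)$ within a bounded time and stays there. So there is $T$ such that $H^x(T,0)\le1/2$ for all $x\ge0$. Since $y<\sigma_\alpha$, we have $\pi([y,\infty))=p(y)>0$, and $\pi([y,y'])>0$ for some $y'$. By Lemma~\ref{lem:upper} and \eqref{eq:flowbound}, trajectories issued from $[y,y']$ stay in a fixed compact subset of $[y,\infty)$ up to time $T+1$. Hence, for some $c\in(0,1)$,
\[ \norm{\pi Q_{t,s}}\ge c\quad\text{and}\quad\ip f{\pi Q_{t,s}}\ge c,\qquad0\le s\le t\le T+1 . \]
The operator $\mathcal Vk(t)=\int_0^tk_s\ip f{\pi Q_{t,s}}\dd s$ is positive on $L^1(0,T+1)$, with norm at most $1-c$ by \eqref{eq:balance}. Let $\mu^1,\mu^2$ be the positive and negative parts of $h_0$, each of mass $\norm{h_0}/2$. Let $k^i\ge0$ solve $k^i_t=\ip f{\mu^iQ_{t,0}}+\mathcal Vk^i(t)$. Then $k=k^1-k^2$ by \eqref{eq:linear}. Integrating the equation for $k^i$ and using \eqref{eq:balance}, we get
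\[ \norm{\mu^iQ_{T+1,0}}+\int_0^{T+1}k^i_s\,\norm{\pi Q_{T+1,s}}\dd s=\norm{h_0}/2 . \]
The choice of $T$ gives $\int_0^Tk^i\ge\norm{h_0}/4$, so $k^i\ge c\norm{h_0}/4$ on $[T,T+1]$. Inserting $|k|=k^1+k^2-2\min(k^1,k^2)$ into the first inequality of \eqref{eq:mass} yields $\norm{h_{T+1}}\le(1-c^2/2)\norm{h_0}$. We conclude by iteration.
\end{proof}

The first point of the theorem is the case $\beta=0$. For the second, take a solution other than $\delta_0$. Since $f>0$ on $(0,\infty)$, the function $r$ is not a.e.\ zero. So there is a short interval $[s,t_0]$ with $R(s,t_0)>0$ and $\varphi_{t_0,s}(0)<\sigma_\alpha$. At $t=t_0$, the integral in \eqref{eq:renewal} is then a non-zero measure carried by $[0,\sigma_\alpha)$. It is absolutely continuous, because $\partial_u\varphi_{t_0,u}(0)=-(b(0)+a_u)\partial_x\varphi_{t_0,u}(0)$ is non-zero where $r_u>0$. Thus $\norm{\nu_{t_0}-\nu^\alpha_\infty}\le2-2\delta$ for some $\delta>0$.

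By monotonicity, $\nu_t\wedge\nu^\alpha_\infty$ has mass at least $\delta$ for all $t\ge t_0$. Choose $y_0>0$ with $\nu_\infty^\alpha([0,y_0])\le\delta/2$. Then $\nu_t([y_0,\infty))\ge\delta/2$, so $a_t\ge\beta$ for $t\ge t_0$, where $\beta\in(0,\alpha]$ depends on the solution only through $\delta$. Lemma~\ref{lem:doeblin} applies with $y$ small and gives convergence. From some time on we may then take $\delta=1/2$, so the rate does not depend on the solution. \qed

\subsection{Self-sustained activity}

In this subsection and the next two, $f$ is non-decreasing. Let $x_0>0$ be such that $\kappa=f(x_0)>0$, and set $\Lambda=e^{2B/\kappa}$.

\begin{lemma}\label{lem:ignition}
Assume that $J\ge5\Lambda x_0$.
\begin{enumerate}
\item If $R(t_0,t_0+1/\kappa)\ge\Lambda x_0/J$, then for all $t\ge t_0+2/\kappa$ we have $\nu_t([J/(2\Lambda),\infty))\ge1/2$ and $r_t\ge\kappa/2$.
\item The equation $\alpha=J\gamma(\alpha)$ has a root $\alpha\ge\kappa J/2$.
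\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_n=t_0+n/\kappa$ and $\rho=\Lambda x_0/J\le1/5$. Suppose that $R(t_n,t_{n+1})\ge\rho$, and pick $s\ge t_n$ with $R(s,t_{n+1})=\rho$. With probability at least $4/5$ the neuron does not spike in $(s,t_{n+1}]$. By \eqref{eq:flowbound}, it then stays above $J\rho/\Lambda=x_0$ during $[t_{n+1},t_{n+2}]$, until it spikes. Hence
\[ R(t_{n+1},t_{n+2})\ge\tfrac45(1-e^{-1})\ge\tfrac12 . \]
By induction this holds for all $n\ge0$. For $t\ge t_2$ there is therefore $s\ge t-2/\kappa$ with $R(s,t)=1/2$. With probability at least $1/2$ there is no spike in $(s,t]$, and then $X_t\ge J/(2\Lambda)\ge x_0$. This proves the first point.

For $\beta\ge\kappa J/2$ we have $\varphi^\beta_{1/\kappa}(0)\ge J/(2\Lambda)\ge x_0$, so that
\begin{equation}\label{eq:Hbeta}
H_\beta(t)\le\min(1,e^{1-\kappa t}).
\end{equation}
Since $f$ has countably many discontinuities and $\varphi^\beta_t(0)$ is strictly increasing in $t$, dominated convergence shows that $\beta/\gamma(\beta)$ is continuous on $[\kappa J/2,\infty)$. By \eqref{eq:Hbeta}, it is at most $J$ at the left endpoint. It tends to infinity by Fatou's lemma, because it equals $\int p_\beta$ and $p_\beta\to1$ pointwise. So it takes the value $J$.
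\end{proof}

\subsection{Proof of Theorem~\ref{th:explicit}}

In this proof, $c$ and $C$ denote positive universal constants that do not depend on $\eps$, and $\eps$ is small in terms of them. In particular $\Lambda\le2$ and $J\ge5\Lambda x_0$.

Let $\alpha\ge\kappa J/2$ be given by Lemma~\ref{lem:ignition}. The stationary solution attached to any such root satisfies $R(0,1/\kappa)\ge1/2$. So uniqueness of the root will follow from the convergence estimate. By Lemma~\ref{lem:ignition}, after a shift of time,
\begin{equation}\label{eq:active}
\forall t\ge0,\qquad\nu_t([J/4,\infty))\ge1/2\quad\text{and}\quad a_t\ge\kappa J/2 .
\end{equation}
The same holds for the stationary solution $\nu_\infty^\alpha$.

\subsubsection*{Preliminary bounds}

On $I:=[0,250J]$, \eqref{eq:small} gives $|b|\le250\,\eps\kappa J\le\kappa J/4$. Consequently,
\begin{equation}\label{eq:speed}
\tfrac12a_t\le b+a_t\le\tfrac32a_t,\qquad\tfrac12\alpha\le b+\alpha\le\tfrac32\alpha,\qquad p\le2\qquad\text{on }I .
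\end{equation}
Since $B\le\kappa/2$, we also have $f+b'\ge\kappa/2$ on $[x_0,\infty)$, and
\begin{equation}\label{eq:psi}
|\psi|\le\frac{3\kappa}\alpha\ \text{ on }[0,x_0],\qquad\frac f{3\alpha}\le\psi\le\frac{3f}\alpha\ \text{ on }[x_0,250J].
\end{equation}
The function $x\mapsto H^x(t,s)$ is non-increasing. We claim that
\begin{equation}\label{eq:surv}
H^x(t,s)\le\frac1{R(s,t)}\ \text{ for }x\ge0,\qquad H^x(t,s)\ge1-2R(s,t)\ \text{ for }0\le x\le J/4 .
\end{equation}
Indeed $H^0(t,u)\ge H^x(t,s)$ for $u\in[s,t]$, so the first bound follows by taking masses in \eqref{eq:renewal}. For the second, \eqref{eq:active} gives
\[ R(s,t)\ge\int(1-H^y(t,s))\,\nu_s(\mathrm dy)\ge\tfrac12(1-H^x(t,s)). \]
Apply the second bound to the stationary solution at $t=J/(4\alpha)$. We get $H_\alpha(t)\ge1/2$, while $\varphi^\alpha_t(0)\ge J/8$ by \eqref{eq:speed}. Hence $p\ge1/3$ on $[0,J/8]$.

Write $\pi=\pi_0+\pi_1$, where $\pi_0$ and $\pi_1$ are the restrictions of $\pi$ to $[0,x_0]$ and $(x_0,\infty)$. If $\sigma_\alpha<\infty$, then $\psi(x)\ge\kappa/(2B(\sigma_\alpha-x))$ near $\sigma_\alpha$, so $p(\sigma_\alpha-)=0$. Thus $\pi_1$ has the non-negative density $\psi p\mathbf 1_{(x_0,\sigma_\alpha)}$. Set
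\[ \eta:=\kappa J/\alpha=\kappa/\gamma(\alpha)\le2 . \]
From \eqref{eq:small}, \eqref{eq:pi} and \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:eta}
\norm{\pi_0}\le7\eps\eta,\qquad\norm\pi-1\le14\eps\eta,\qquad\pi_1\big((x_0,J/8]\big)\ge\eta/100 .
\end{equation}
The number $\eta$ may be arbitrarily small. What matters is that the harmful part $\pi_0$ is small compared with $\eta$.

If $R(s,t)\le1/4$, then $\norm{\pi Q_{t,u}}\ge\eta/200$ for $u\in[s,t]$, by \eqref{eq:surv} and \eqref{eq:eta}. So \eqref{eq:mass} gives $\eta K(s,t)/200\le\norm{h_s}+14\eps\eta K(s,t)$, that is,
\begin{equation}\label{eq:Kshort}
R(s,t)\le1/4\quad\Longrightarrow\quad\eta K(s,t)\le C\norm{h_s}.
\end{equation}
In particular, if $h$ vanishes at some time, it vanishes afterwards. We may thus assume that $d:=\norm{h_0}>0$. Let $T\in(0,\infty]$ be the first time at which $\norm{h_t}$ leaves $(d/2,2d)$. We call \emph{window} an interval $[s,t]\subset[0,T)$ with $R(s,t)=100$. By \eqref{eq:Kshort},
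\begin{equation}\label{eq:Kwindow}
\eta K(s,t)\le Cd\qquad\text{whenever }s\le t<T\text{ and }R(s,t)\le100 .
\end{equation}

\subsubsection*{The balance of total variation}

We split $h_t=w_t+e_t$, with
\[ w_t=h_0Q_{t,0}+\int_0^tk_u\,\pi_1Q_{t,u}\dd u,\qquad e_t=\int_0^tk_u\,\pi_0Q_{t,u}\dd u . \]
Cut $[0,t]$ into windows, going backwards from $t$. By \eqref{eq:surv}, each window divides masses by at least $100$. Summing a geometric series and using \eqref{eq:eta} and \eqref{eq:Kwindow}, we find
\begin{equation}\label{eq:e}
\forall t<T,\qquad\norm{e_t}\le C\eps d .
\end{equation}
Let $w_t(x)$ be the density of the absolutely continuous part of $w_t$. Define
\[ A_t=\{x:k_tw_t(x)<0\},\qquad D_t=\int_{A_t}\big(f(x)|w_t(x)|+|k_t|\pi_1(x)\big)\dd x . \]
The quantity $D_t$ measures the cancellations. They occur when mass of sign opposite to $k_t$ is killed, and when re-injected mass lands on it.

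\begin{lemma}\label{lem:energy}
For all $t\ge0$, we have $\norm{w_t}+2\int_0^tD_u\dd u\le d+2\norm{\pi_0}K(0,t)$.
\end{lemma}
\begin{proof}
Pull $w_t$ back by $\varphi_{t,0}$. The singular part is only damped, at rate $f\circ\varphi_{t,0}$. The density $W_t$ of the remaining part solves, at a.e.\ point,
\[ \partial_tW_t=-(f\circ\varphi_{t,0})W_t+k_t\,(\pi_1\circ\varphi_{t,0})\,\partial_x\varphi_{t,0}. \]
The right-hand side is integrable in space, locally in time, by \eqref{eq:balance}. We multiply by $\sgn W_t$ and integrate. This shows that $\norm{w_t}$ is absolutely continuous, with
\[ \frac{\mathrm d}{\mathrm dt}\norm{w_t}=-\ip f{|w_t|}+k_t\int\sgn(w_t(x))\,\pi_1(x)\dd x . \]
Since $k_t=\ip f{w_t}+\ip f{e_t}$, we have
\[ \ip f{|w_t|}\ge|k_t|-\ip f{|e_t|}+2\int_{A_t}f|w_t|\dd x . \]
The second term of the derivative is at most $|k_t|(\norm{\pi_1}-2\pi_1(A_t))$, and $\norm{\pi_1}\le1+\norm{\pi_0}$. So the derivative is at most $\ip f{|e_t|}+\norm{\pi_0}|k_t|-2D_t$. Finally, $\int_0^t\ip f{|e_u|}\dd u\le\norm{\pi_0}K(0,t)$ by \eqref{eq:balance}.
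\end{proof}

\subsubsection*{A lower bound on the cancellations}

Let $t_1$ be defined by $R(0,t_1)=100$. The next lemma is the key estimate.

\begin{lemma}\label{lem:key}
For $t_1\le t<T$, we have $D_t\ge c\eta|k_t|$.
\end{lemma}
\begin{proof}
We may assume that $k_t\neq0$. Let $[s,t]$ be the window ending at $t$, and write
\[ w_t=w_sQ_{t,s}+\zeta,\qquad\zeta=\int_s^tk_u\,\pi_1Q_{t,u}\dd u . \]
The measure $\zeta$ is absolutely continuous. Set $\omega(x)=\min(|w_t(x)|,|\zeta(x)|)$ if $x\in A_t$ and $k_t\zeta(x)<0$, and $\omega(x)=0$ otherwise. We bound the integral of $\omega$ from below, and then its values from above.

\smallskip\emph{Step 1: $\int_I\omega\ge d/8$.} Since $h_t$ has total mass zero, its part of sign opposite to $k_t$ has mass $\norm{h_t}/2\ge d/4$. By \eqref{eq:surv} and \eqref{eq:e},
\[ \int\omega\ge\frac d4-\norm{e_t}-\norm{w_sQ_{t,s}}\ge\frac d4-\frac d{50}-C\eps d . \]
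By \eqref{eq:speed}, a trajectory issued from $[0,100J]$ during the window moves by at most $150J$. So only the mass re-injected above $100J$ can lie outside $I$ at time $t$. The function $p$ is non-increasing on $[x_0,\infty)$ and $\int p=J$. Hence
\[ \pi_1\big((100J,\infty)\big)=p(100J)\le\frac1{99}\le\frac{\norm{\pi_1}}{50}. \]
As $H^x(t,u)$ is non-increasing in $x$, it follows that $\int_{100J}^\infty H^x(t,u)\pi_1(x)\dd x\le\norm{\pi_1Q_{t,u}}/50$. Using \eqref{eq:mass}, \eqref{eq:eta} and \eqref{eq:Kwindow}, we obtain
\[ \int_{\R\setminus I}|\zeta|\le\frac1{50}\int_s^t|k_u|\,\norm{\pi_1Q_{t,u}}\dd u\le\frac d{25}+C\eps d . \]
This proves the claim.

\smallskip\emph{Step 2: a pointwise bound.} We have $\zeta=0$ on $[0,x_0]$. Fix $x\in(x_0,250J]$, and let $\xi_u=\varphi_{t,u}^{-1}(x)$ be the trajectory that reaches $x$ at time $t$. By \eqref{eq:speed}, the times $u\in[s,t]$ with $\xi_u>x_0$ form an interval with endpoints $s'$ and $t$, on which $\xi$ is increasing. For a.e.\ $x$,
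\[ \zeta(x)=\int_{s'}^tk_u\,\psi(\xi_u)\,p(\xi_u)\exp\Big(-\int_u^t(f+b')(\xi_v)\dd v\Big)\dd u . \]
Since $\dot\xi_u=b(\xi_u)+\alpha+k_u$, we have $\frac{\mathrm d}{\mathrm du}\log p(\xi_u)=-(f+b')(\xi_u)-k_u\psi(\xi_u)$. The integrand therefore equals $p(x)\,k_u\psi(\xi_u)\exp(\int_u^tk_v\psi(\xi_v)\dd v)$, and
\[ \zeta(x)=p(x)\,(e^\ell-1),\qquad\ell:=\int_{s'}^tk_u\psi(\xi_u)\dd u . \]
By \eqref{eq:psi} and the monotonicity of $f$, we have $0\le\psi(\xi_u)\le9\psi(x)$. So $|\ell|\le9K(s,t)\psi(x)$.

Suppose that $\omega(x)>0$. If $k_t>0$, then $\ell<0$, and at the point $x$
\[ \omega\le p|\ell|\le9K(s,t)\,\pi_1 . \]
If $k_t<0$, then $\ell>0$ and
\[ \frac\omega{p+\omega}\le\frac\zeta{p+\zeta}=1-e^{-\ell}\le\ell,\qquad\text{so that}\qquad\omega\le9K(s,t)(\pi_1+\psi\omega). \]
In this second case $|k_t|\le\alpha$, because $a_t\ge0$. Hence $|k_t|\psi\le3f$ by \eqref{eq:psi}. In both cases,
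\[ |k_t|\,\omega\le27K(s,t)\big(|k_t|\pi_1+f|w_t|\big)\mathbf 1_{A_t}\qquad\text{a.e.\ on }I . \]
Integrating and using Step 1 gives $|k_t|d/8\le27K(s,t)D_t$. We conclude by \eqref{eq:Kwindow}.
\end{proof}

\subsubsection*{Conclusion}

Let $t<T$ and $K_t=K(\min(t_1,t),t)$. By \eqref{eq:eta} and \eqref{eq:Kwindow}, we have $2\norm{\pi_0}K(0,t)\le C\eps d+14\eps\eta K_t$. For $\eps$ small, the last term is absorbed by the cancellations of Lemma~\ref{lem:key}. Lemma~\ref{lem:energy} and \eqref{eq:e} then give
\begin{equation}\label{eq:final}
\forall t<T,\qquad\norm{h_t}+c\eta K_t\le(1+C\eps)d\le3d/2 .
\end{equation}
In particular $\norm{h_t}$ does not reach $2d$. On the other hand, on any window $[s,t]$,
\[ d/2\le\norm{h_t}\le2d/100+2K(s,t) \]
by \eqref{eq:linear} and \eqref{eq:surv}, so $K(s,t)\ge d/5$. By \eqref{eq:final}, there are at most $C/\eta$ consecutive windows. Each lasts at most $200/\kappa$, by \eqref{eq:active}. Hence $T\le T_*:=C/(\kappa\eta)$ and $\norm{h_T}=d/2$.

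Restarting the argument at time $T$ and iterating, we obtain $\norm{h_t}\le4\cdot2^{-t/T_*}\norm{h_0}$. Since $\kappa\eta=\kappa^2/\gamma(\alpha)$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:strong}}

If $f$ is unbounded, choose $x_0>0$ with $\eps f(x_0)\ge B+1$. If $f$ is bounded, choose $x_0>0$ with $f(x_0)>0$ and $f+b'\ge0$ on $[x_0,\infty)$. In both cases let $\kappa=f(x_0)$ and $A=2\Lambda x_0\lceil\kappa\rceil$. If $R(t_0,t_0+1)\ge A/J$, then $R(t,t+1/\kappa)\ge2\Lambda x_0/J$ for some $t\in[t_0,t_0+1]$. In the unbounded case, \eqref{eq:small} holds as soon as $J\ge\max(x_0/\eps,b(0))$, and the first point follows from Theorem~\ref{th:explicit}.

Suppose now that $f_\infty=\sup f<\infty$, and let $J$ be large. Take $\alpha\ge\beta:=\kappa J/2$ from Lemma~\ref{lem:ignition}. By the same lemma, after a shift of time, $a_t\ge\beta$ for all $t\ge0$. The negative part of $\pi$ is carried by $[0,x_0]$, where $b+\alpha\ge\alpha/2$. Its mass is at most $4Bx_0/\alpha$, so $\norm\pi\le2$. Since $\varphi_{t,s}(x)\ge\varphi^\beta_{t-s}(0)$ for $x\ge0$,
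\[ |Q_{t,s}(f-f_\infty)|\le\chi(t-s),\qquad\chi(t):=\big(f_\infty-f(\varphi_t^\beta(0))\big)H_\beta(t). \]
We have $k_t=\ip{f-f_\infty}{h_t}$, so \eqref{eq:linear} gives
\[ |k_t|\le\chi(t)\norm{h_0}+2\int_0^t\chi(t-s)|k_s|\dd s . \]
For each $t>0$, $\varphi^\beta_t(0)\to\infty$ as $J\to\infty$. By \eqref{eq:Hbeta} and dominated convergence, $\int_0^\infty e^{\kappa t/2}\chi(t)\dd t\le1/4$ for $J$ large. As $k$ is bounded, it follows that $|k_t|\le Ce^{-\kappa t/2}\norm{h_0}$. The same bound for $\norm{h_t}$ follows from \eqref{eq:linear} and \eqref{eq:Hbeta}. This proves the first point.

If $\gamma(0)>0$, there is an integer $n$ with $H_0(n)\le1/2$. Since $a\ge0$ and $f$ is non-decreasing, every solution has $R(0,n)\ge1/2$. So for $J\ge2nA$, every solution satisfies the hypothesis of the first point with some $t_0\le n$. \qed

\subsection{Proof of Theorem~\ref{th:local}}

Fix $\lambda<\theta<\theta'<\ul$. For the norm $\norm\cdot_L$ on $\R_+$, the operator norm of $Q_{t,s}$ is at most
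\[ \big(1+(t-s)\Lip f\big)\ \sup_{x\ge0}H^x(t,s)\ \sup_{x\ge0,\,u\in[s,t]}\partial_x\varphi_{u,s}(x). \]
If $a\equiv\alpha$, then by \eqref{eq:flow} this is at most $\frac12e^{-\theta'T_0}$ for some large $T_0=t-s$. By Gr\"onwall's lemma and the uniform continuity of $f$ and $b'$, it is at most $e^{-\theta'T_0}$ if $|k|\le\rho$ on $[s,t]$ and $\rho$ is small. Composing such blocks, we get
\begin{equation}\label{eq:decay}
\norm{Q_{t,s}g}_L\le Ce^{-\theta'(t-s)}\norm g_L\qquad\text{as long as }|k|\le\rho .
\end{equation}

The density $p$ may now have infinite variation. We view $\pi$ as the linear form $\pi(G)=G(0)+\int G'p$ on bounded Lipschitz functions. For $g$ Lipschitz with compact support, $G_s=Q_{t,s}g$ solves $\partial_sG_s=fG_s-(b+a_s)G_s'$ almost everywhere. By \eqref{eq:stat}, $\frac{\mathrm d}{\mathrm ds}\int G_sp=\alpha G_s(0)-k_s\int G_s'p$. Together with \eqref{eq:renewal}, this gives
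\begin{equation}\label{eq:dual}
\ip g{h_t}=\ip{Q_{t,0}g}{h_0}+\int_0^tk_s\,\pi(Q_{t,s}g)\dd s .
\end{equation}
By truncation, \eqref{eq:dual} holds for all bounded Lipschitz $g$.

Take $g=f-\ul$, so that $\ip g{h_t}=k_t$. Let $Q^\alpha_t$ be the killed evolution for the constant current $\alpha$, and $M(t)=\pi(Q^\alpha_tg)$. Since $Q^\alpha_tg(x)=-\partial_tH^x_\alpha(t)-\ul H^x_\alpha(t)$, we find
\[ 1-\widehat M(z)=(z+\ul)\big(\widehat H_\alpha(z)-\widehat\Psi_\alpha(z)\big). \]
This has no zero in $\{\Re z\ge-\lambda\}$, and $e^{\lambda t}M(t)$ is integrable. The Paley--Wiener theorem \cite[Ch.~2, Th.~4.1]{GLS} then provides $\Gamma$, with $e^{\lambda t}\Gamma(t)$ integrable, such that $k=v+M*k$ implies $k=v+\Gamma*v$.

Next let $G=Q_{t,s}g-Q^\alpha_{t-s}g$. As $\rho\to0$, $\norm G_\infty\to0$ uniformly in $s\le t$. This follows from Gr\"onwall's lemma for bounded $t-s$, and from \eqref{eq:decay} for large $t-s$. For any $q\in C^1_c((0,\infty))$, an integration by parts gives
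\[ |\pi(G)|\le(1+\norm{q'}_{L^1})\norm G_\infty+\norm{p-q}_{L^1}\norm G_L . \]
So $\pi(G)\to0$ uniformly. Combined with \eqref{eq:decay}, this yields $|\pi(G)|\le o(1)e^{-\theta(t-s)}$ as $\rho\to0$.

On any interval $[0,T]$ where $|k|\le\rho$, \eqref{eq:dual} therefore reads $k=v+M*k$, with
\[ |v_t|\le Ce^{-\theta t}\norm{h_0}_0+o(1)\int_0^te^{-\theta(t-s)}|k_s|\dd s . \]
Hence $S=\sup_{t\le T}e^{\lambda t}|k_t|$ satisfies $S\le C\norm{h_0}_0+o(1)S$. For $\rho$ small we get $S\le C\norm{h_0}_0$, with $C$ independent of $T$. The function $k$ is continuous and $|k_0|\le\norm f_L\norm{h_0}_0$. So $|k|$ never reaches $\rho$ when $\norm{h_0}_0$ is small. Inserting the bound on $k$ into \eqref{eq:dual}, for a general $g$, ends the proof. \qed

\section{Examples}

\subsection{Oscillations are confined to intermediate interactions}

Let $b(x)=2-2x$ and $f(x)=x^{10}$. For small $J$ the invariant measure is globally attractive \cite{CTV}, while simulations at $J=0.8$ show sustained oscillations \cite{CTV2}. Here $\gamma(0)>0$. By Theorem~\ref{th:strong}, for all large $J$ every solution converges to the same measure, so there is no non-constant periodic solution. The same conclusion holds for the exponential rate $f(x)=e^x$, with any drift allowed by our standing assumption.

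Consider now the example $b(x)=-x$, $f(x)=x^2$ of \cite{C}. For large $J$ it has exactly three invariant measures: $\delta_0$, $\nu_\infty^{\alpha_1}$ and $\nu_\infty^{\alpha_2}$, with $\alpha_1<\alpha_2$ and $\alpha_1$ bounded in $J$. So a condition on the activity is needed in the first point of Theorem~\ref{th:strong}. That point shows that $\nu_\infty^{\alpha_2}$ attracts every solution that emits on average at least $A/J$ spikes during some unit of time. We do not classify the solutions that stay below this level.

\subsection{Sharpness of the hypotheses}

For a drift $b(x)=b_0-b_1x$ with $b_0\ge0$ and $b_1>0$, Theorem~\ref{th:strong} applies to all non-decreasing rates with $\sup f>b_1$. The value $b_1$ is optimal.

\begin{proposition}\label{prop:sharp}
Let $b(x)=b_0-b_1x$, and let $f$ be non-decreasing with $f(0)>0$ and $f_\infty:=\sup f<b_1$. Assume that $f$ has jumps at points $x_n\to\infty$. Then for arbitrarily large $J$ there are at least two invariant measures, both with firing rate at least $f(0)$.
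\end{proposition}
\begin{proof}
We have $\varphi^\alpha_t(0)=\sigma_\alpha(1-e^{-b_1t})$, with $\sigma_\alpha=(b_0+\alpha)/b_1$. For $n$ large, define $\alpha_n>0$ by $\sigma_{\alpha_n}=x_n$, and let $j_n>0$ be the jump of $f$ at $x_n$. For $\alpha=\alpha_n+\delta$ with $\delta>0$, the flow crosses $x_n$ at time $T_\delta=b_1^{-1}\log(b_1\sigma_\alpha/\delta)$. So $H_\alpha(t)\le H_{\alpha_n}(t)e^{-j_n(t-T_\delta)^+}$, and
\[ \frac1{\gamma(\alpha_n)}-\frac1{\gamma(\alpha)}\ge\int_{T_\delta}^\infty e^{-f_\infty t}\big(1-e^{-j_n(t-T_\delta)}\big)\dd t\ge c_n\,\delta^{f_\infty/b_1} \]
for small $\delta$, with $c_n>0$. The exponent is less than $1$. Therefore $\alpha/\gamma(\alpha)<J_n:=\alpha_n/\gamma(\alpha_n)$ for small $\delta$. Since $\alpha/\gamma(\alpha)$ is continuous and tends to infinity, it takes the value $J_n$ a second time. Finally, $J_n\ge\alpha_n/b_1\to\infty$.
\end{proof}

The same example shows that a bound of the form $B\le\eps\kappa$ is needed in Theorem~\ref{th:explicit}. A bound of the form $x_0\le\eps J$ is needed too. Indeed, take $b(x)=-x$ and $f=\kappa\mathbf 1_{[x_0,\infty)}$. If $\gamma(\alpha)>0$, then $\alpha>x_0$ and $p_\alpha\ge1$ on $[0,x_0]$, so $\alpha/\gamma(\alpha)>x_0$. Thus $\alpha=J\gamma(\alpha)$ has no positive root for $J\le x_0$, however large $\kappa$ is. We do not know whether the term $b(0)/J$ can be removed from \eqref{eq:small}.

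\end{document}
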